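\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thm*}{Main Theorem}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LT}{\mathcal{L}\Theta}

\begin{document}

\title[Length-angle spectrum rigidity]{A short proof of length-angle spectrum rigidity for closed hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondal proved that a closed hyperbolic surface is determined by its length-angle spectrum, which lists the lengths and the intersection angles of all pairs of simple closed geodesics. We give a short proof. The main observation is that if a simple closed geodesic is close to a spiralling ideal triangulation, then the angles at which it crosses a fixed geodesic of known length nearly determine the crossing points. The proof needs only one of the two lengths in each pair, and does not assume that the genus is known.
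\end{abstract}

\maketitle

\section*{Introduction}
Let $S$ be a closed, connected, oriented hyperbolic surface of genus $g$. We are interested in recovering $S$ from measurements of its closed geodesics that are \emph{unmarked}, in the sense that we are not told on which geodesics they were made.

\subsection*{Length spectrum rigidity}
Lengths alone are not enough. Vign\'eras \cite{V} and Sunada \cite{Su} constructed non-isometric surfaces with the same length spectrum, although Wolpert \cite{W} showed that a generic surface has no such partner. Baik, Choi and Kim \cite{BCK} proved generic rigidity for the lengths of \emph{simple} closed geodesics. To our knowledge it is open whether these lengths determine every surface.

\subsection*{Angles between simple closed geodesics}
Write $\G(S)$ for the set of simple closed geodesics of $S$. Given $\gamma,\delta\in\G(S)$, travel once around $\gamma$ and note at each crossing the counter-clockwise angle in $(0,\pi)$ from $\gamma$ to $\delta$. This gives a cyclic sequence $\Theta_S(\gamma,\delta)$. It makes no difference below whether a sequence is identified with its reverse. Such angles were also used by McShane \cite{McS}, who showed that almost every Fuchsian surface group is determined up to commensurability by its axes.

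\subsection*{Length-angle spectrum}
In \cite{Mo} Mondal introduced the \emph{length-angle spectrum}
\[
\LT(S)=\{(\ell_S(\gamma),\ell_S(\delta),\Theta_S(\gamma,\delta)) : \gamma,\delta\in\G(S)\}
\]
and proved the following theorem for surfaces of the same genus.

\begin{thm*}
If $S$ and $M$ are closed oriented hyperbolic surfaces with $\LT(S)=\LT(M)$, then $S$ and $M$ are isometric.
\end{thm*}

Our proof tests the spectrum on one sequence of pairs, built from the following curves.

\begin{thm}\label{pants}
There are a geodesic pants decomposition $P=\{\alpha_1,\dots,\alpha_{3g-3}\}$ of $S$ and a geodesic $\gamma\in\G(S)$ such that:
\begin{enumerate}
\item every pair of pants is bounded by three different curves of $P$;
\item $\ell_S(\alpha_{i+1})>2\ell_S(\alpha_i)$ for $1\le i<3g-3$;
\item $\gamma$ meets every pair of pants in three arcs, one joining each two of its boundary curves.
\end{enumerate}
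\end{thm}

We fix such $P$ and $\gamma$. Let $\delta_n\in\G(S)$ be obtained from $\gamma$ by $n$ right Dehn twists along every curve of $P$.

\begin{thm}\label{sharp}
Let $M$ be a closed oriented hyperbolic surface of genus at most $g$. Suppose that for infinitely many $n$ there are $\gamma'_n,\delta'_n\in\G(M)$ with
\[
\ell_M(\gamma'_n)=\ell_S(\gamma),\qquad \Theta_M(\gamma'_n,\delta'_n)=\Theta_S(\gamma,\delta_n).
\]
Then $M$ is isometric to $S$.
\end{thm}

The Main Theorem follows by naming the two surfaces so that $M$ has the smaller genus.

Here is the idea. If two disjoint geodesics cross a third at angles $\theta_1$ and $\theta_2$, the distance between the crossing points is at least
\[
|\log\tan(\theta_1/2)-\log\tan(\theta_2/2)|,
\]
with equality when the two are asymptotic. For the crossings of $\delta_n$ with $\gamma$, these lower bounds add up to almost the whole length of $\gamma$. The same must then be true on $M$, so the crossings on $M$ are in almost the same places. In the limit, $S$ and $M$ carry laminations that look identical along a lift of $\gamma$. This picture has so little symmetry that it forces the two Fuchsian groups to coincide.

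The only earlier proof we know is that of \cite{Mo}, and we keep its opening moves: twist a fixed curve along a pants decomposition, pass to a limit lamination on $M$, and apply the structure theorem for laminations. The remainder of that proof uses a pants decomposition with pairwise disjoint sets of angles, twists at different rates, asymptotics for angles and lengths, an untwisting argument, and a rigidity theorem for gluing pants. None of these is needed here, and no result of \cite{Mo} is used. Spiralling triangulations and their shears are due to Thurston \cite{T}.

\subsection*{Structure of the article}
\S1 collects standard facts. In \S2 we show that the leaves spiralling to a curve of $P$ have no unexpected symmetry. In \S3 we recover crossing points from angles. Theorem \ref{pants} is proved in \S4, independently of the other sections, and Theorem \ref{sharp} in \S5.

\section{Preliminaries}
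Let $\HH$ be the upper half-plane and write $S=\HH/\Gamma$ with $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$.

\subsection{Geodesic laminations}
We regard a geodesic lamination of $S$ as a closed $\Gamma$-invariant set of pairwise non-crossing geodesics of $\HH$, its \emph{leaves}. A simple closed geodesic is identified with the set of its lifts. Convergence $\lambda_n\to\lambda$ means that every leaf of $\lambda$ is a limit of leaves of $\lambda_n$, and that every subsequential limit of leaves of $\lambda_n$ is a leaf of $\lambda$.

We use two facts from \cite[Chapter I.4]{CEG}. First, every sequence of laminations has a convergent subsequence. Second, a lamination on a closed surface is a union of finitely many minimal sublaminations and finitely many orbits of isolated leaves (the structure theorem, \cite[Theorem I.4.2.8]{CEG}).

\begin{lem}\label{closed}
A non-isolated leaf that is not a limit of other non-isolated leaves covers a closed geodesic.
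\end{lem}
\begin{proof}
The leaf lies in a minimal sublamination $\mu$. By hypothesis it is not a limit of other leaves of $\mu$ that are non-isolated in $\mu$, so some leaf of $\mu$ is isolated in $\mu$. Removing the orbit of that leaf gives a closed invariant set, which is empty by minimality. So $\mu$ is a single closed discrete orbit, that is, a closed geodesic.
\end{proof}

\subsection{The spiralling triangulation}\label{spin}
The lifts of $P$ cut $\HH$ into convex regions, each covering a pair of pants. Let $R$ be one of them, covering $Y$, and orient its boundary lines so that $R$ is on their left. The three arcs of $\gamma$ cut $Y$ into two hexagons. Replace each lift of an arc to $R$ by the geodesic joining the initial points of the two boundary lines that it connects. This turns the hexagons into ideal triangles. We obtain three geodesics in $Y$ that cut its interior into two ideal triangles, with two of the three spiralling to each boundary curve; see \cite[\S3.9]{T}.

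Let $\lambda$ consist of the lifts of $P$ and the geodesics just constructed, for all $R$. Its non-isolated leaves are the lifts of $P$. Its complement consists of ideal triangles, so no larger lamination contains it.

\subsection{Geodesics crossing a line}
Let $I$ be the positive imaginary axis, oriented upwards. A geodesic crossing $I$ has endpoints $-e^{t-u}$ and $e^{t+u}$ for a unique $(t,u)\in\mathbb R^2$. It meets $I$ at $ie^t$, and the counter-clockwise angle $\theta$ from $I$ to it satisfies $\cos\theta=-\tanh u$, that is, $u=\log\tan(\theta/2)$. Thus $t$ is the position of the crossing and $u$ encodes the angle.

If two such geodesics do not cross each other, their endpoints are nested. The differences of their coordinates then satisfy $(\Delta t-\Delta u)(\Delta t+\Delta u)\ge0$. Hence
\begin{equation}\label{lip}
|\Delta u|\le|\Delta t|,\quad\text{with equality if they share an endpoint.}
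\end{equation}

\section{Rigidity of fans}
Let $L$ be a lift of a curve of $P$ and choose a side of $L$. The adjacent region on that side covers a pair of pants $Y$. The leaves of $\lambda$ on that side that share an endpoint with $L$ form a \emph{fan}, with \emph{axis} $L$, lying \emph{over} $Y$. Let $a,b,c$ be the boundary lengths of $Y$, where $a$ is the length of the curve covered by $L$.

Normalize by an element of $\mathrm{PSL}_2(\mathbb R)$ so that $L$ has endpoints $0,\infty$ and the chosen side is $\operatorname{Re}z>0$. By \S\ref{spin} the fan consists of vertical lines $\operatorname{Re}z=r_m$, $m\in\mathbb Z$, with
\[
0<r_m<r_{m+1},\qquad r_{m+2}=e^a r_m .
\]
A \emph{tail} of the fan is the set of its leaves with $m\le m_0$, for some $m_0$. The next lemma is the classical formula for the shears of a pair of pants.

\begin{lem}\label{shear}
The numbers $s_m=\log\dfrac{r_{m+1}-r_m}{r_m-r_{m-1}}$ alternate between $\frac12(a+b-c)$ and $\frac12(a+c-b)$.
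\end{lem}
\begin{proof}
Move an isolated leaf to $(0,\infty)$ by an element of $\mathrm{PSL}_2(\mathbb R)$, and let $-p<0<q$ be the remaining vertices of the two adjacent ideal triangles. The \emph{shear} $\log(q/p)$ is unchanged by dilations and by $z\mapsto-1/z$. It therefore depends only on the leaf, and it is $\Gamma$-invariant. The shear of the $m$-th leaf of the fan is $s_m$, and
\[
s_m+s_{m+1}=\log\frac{r_{m+2}-r_{m+1}}{r_m-r_{m-1}}=a .
\]
Let $s_{ab},s_{ac},s_{bc}$ be the shears of the three leaves in $Y$, labelled by the boundary curves that they join. The $s_m$ alternate between $s_{ab}$ and $s_{ac}$, so $s_{ab}+s_{ac}=a$. In the same way $s_{ab}+s_{bc}=b$ and $s_{ac}+s_{bc}=c$. Solving these equations gives the lemma.
\end{proof}

\begin{prop}\label{fans}
Let $F$ and $F^*$ be fans over $Y$ and $Y^*$, and suppose that $h\in\mathrm{PSL}_2(\mathbb R)$ maps a tail of $F$ onto a tail of $F^*$. Then the two axes cover the same curve of $P$, and $Y$ and $Y^*$ are bounded by the same three curves. If $Y=Y^*$, then $h\in\Gamma$.
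\end{prop}
\begin{proof}
When both fans are normalized, $h$ is a dilation, so it matches the numbers $s_m$ of the two tails. By Lemma \ref{shear} the two fans have the same $a$ and the same $|b-c|$. By Theorem \ref{pants}(2), $a$ determines a curve of $P$. Also $|b-c|$ determines a pair of curves: for $i<k$ the difference $\ell_S(\alpha_k)-\ell_S(\alpha_i)$ lies in $(\ell_S(\alpha_k)/2,\ell_S(\alpha_k))$, and these intervals are disjoint for different $k$. This proves the first assertion.

Suppose that $Y=Y^*$. By Theorem \ref{pants}(1), some element of $\Gamma$ carries $F^*$ to $F$, so we may assume that $F^*=F$. Then $h(z)=\rho z$, and there is an integer $d$ with $\rho r_m=r_{m+d}$ and $s_m=s_{m+d}$ for all sufficiently negative $m$. Since $b\ne c$, Lemma \ref{shear} shows that $d$ is even. Hence $h$ is a power of the deck transformation $z\mapsto e^az$.
\end{proof}

\section{Dehn twists: angles and positions}
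From now on $\Gamma$ is conjugated so that $I$ covers $\gamma$. Put $\ell=\ell_S(\gamma)$ and $A(z)=e^\ell z$, so that $A$ generates the stabilizer of $I$. Let $L_j$, $j\in\mathbb Z$, be the lifts of $P$ crossing $I$, numbered upwards, and let $x_j<0<y_j$ be the endpoints of $L_j$. Then $AL_j=L_{j+N}$, where $N=6g-6$.

Let $I_j$ be the open segment of $I$ between $L_j$ and $L_{j+1}$. The construction of \S\ref{spin} replaces $I_j$ by the geodesic $D_j$ from $x_j$ to $y_{j+1}$. So $\lambda$ is the closure of the set of $\Gamma$-translates of the $D_j$.

\subsection{The limit of the twists}
The following fact is well known, and we include its proof.

\begin{lem}\label{limit}
The geodesics $\delta_n$ converge to $\lambda$.
\end{lem}
\begin{proof}
Let $B_j$ be the generator of the stabilizer of $L_j$ in $\Gamma$ with repelling point $x_j$ and attracting point $y_j$. The curve $\delta_n$ is homotopic to the loop that follows $\gamma$ and, at each crossing with $P$, turns right and goes $n$ times around the curve crossed. Lifting this loop from a point of $I_0$ shows that the axis of
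\[
A_n=B_1^nB_2^n\cdots B_N^nA
\]
is a lift of $\delta_n$.

On $\partial\HH\setminus\{x_j\}$ we have $B_j^n\to y_j$ locally uniformly. Since $y_{j+1}\neq x_j$, it follows that $A_n\to y_1$ locally uniformly away from $A^{-1}x_N=x_0$. So the attracting and repelling points of $A_n$ tend to $y_1$ and $x_0$, and its axis tends to $D_0$. Starting from $I_j$ shows likewise that $D_j$ is a limit of lifts of $\delta_n$. Every subsequential limit of $\delta_n$ therefore contains $\lambda$, and equals $\lambda$ by maximality.
\end{proof}

\subsection{Angles determine positions}
Fix a large $n$. Let $(t_k,u_k)$, $k\in\mathbb Z$, be the coordinates of the lifts of $\delta_n$ crossing $I$, numbered upwards. If $K$ is the number of crossings of $\gamma$ and $\delta_n$, then $(t_{k+K},u_{k+K})=(t_k+\ell,u_k)$. Put
\[
V_k=\sum_{i=0}^{k-1}|u_{i+1}-u_i|\quad(0\le k\le K),\qquad \varepsilon_n=\ell-V_K .
\]
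The dependence of $K,t_k,u_k,V_k$ on $n$ is left implicit.

\begin{lem}\label{defect}
We have $\varepsilon_n\ge0$ and $\varepsilon_n\to0$.
\end{lem}
\begin{proof}
By \eqref{lip}, $V_K\le t_K-t_0=\ell$. The leaves
\[
L_0,\ D_0,\ L_1,\ D_1,\ \dots,\ D_{N-1},\ L_N=AL_0
\]
cross $I$ in this order, and each shares an endpoint with the next. By the equality in \eqref{lip}, the sum of $|\Delta u|$ along this list is $\ell$. By Lemma \ref{limit} we can choose lifts of $\delta_n$ converging to these leaves, the last being the image of the first under $A$. For large $n$ they cross $I$ in the same order. By the triangle inequality $V_K$ is at least the sum of $|\Delta u|$ along these lifts, and that sum tends to $\ell$.
\end{proof}

\begin{prop}\label{same}
Let $M$ be as in Theorem \ref{sharp}. Then we can write $M=\HH/\Gamma'$ so that $I$ covers a geodesic $\gamma'\in\G(M)$ and some lamination $\lambda'$ of $M$ has the same leaves crossing $I$ as $\lambda$.
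\end{prop}
\begin{proof}
Orient $\gamma'_n$ so that the angles are read along it in the same cyclic order as along $\gamma$. There are only finitely many oriented closed geodesics of length $\ell$ on $M$, so after passing to a subsequence $\gamma'_n=\gamma'$ is constant. Write $M=\HH/\Gamma'$ so that $I$ covers $\gamma'$, respecting all orientations.

Since the angle sequences agree, the lifts of $\delta'_n$ crossing $I$ can be numbered upwards so that their coordinates are $(t'_k,u_k)$, with the same $u_k$ as above and with $t'_{k+K}=t'_k+\ell$. Shifting the numbering by a multiple of $K$, we arrange that $c_n=t'_0-t_0\in[0,\ell)$. For $0\le k\le K$, summing \eqref{lip} from $0$ to $k$ and from $k$ to $K$ gives
\[
V_k\le t'_k-t'_0\le \ell-(V_K-V_k)=V_k+\varepsilon_n .
\]
The same bounds hold for $t_k-t_0$. Using periodicity, we get
\begin{equation}\label{close}
|t'_k-t_k-c_n|\le\varepsilon_n\qquad\text{for all }k\in\mathbb Z .
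\end{equation}

Pass to a further subsequence along which $c_n$ converges and $\delta'_n$ converges to a lamination $\lambda'$. After conjugating $\Gamma'$ by a dilation we may assume that $c_n\to0$. By \eqref{close} and Lemma \ref{defect}, a geodesic crossing $I$ is a limit of lifts of $\delta'_n$ if and only if it is a limit of lifts of $\delta_n$. Lemma \ref{limit} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{pants}}
Arrange $2g-2$ pairs of pants in a cycle, and glue neighbours alternately along one and along two boundary curves. This is a surface of genus $g$, so $S$ has a pants decomposition satisfying (1). The two pairs of pants adjacent to $\alpha_i$ form a four-holed sphere. Dehn twists along a curve in it that crosses $\alpha_i$ fix the other curves of $P$, preserve (1), and move $\alpha_i$ through infinitely many isotopy classes. They can therefore make $\alpha_i$ as long as we wish. Doing this for $i=2,3,\dots$ in turn gives (2).

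Next draw three disjoint arcs in each pair of pants, one joining each two boundary curves. Two arcs end on each side of each $\alpha_i$. Their ends can be joined across $\alpha_i$ by disjoint strands according to either of the two matchings, which differ by a half twist. Choose the matchings so that the resulting multicurve has as few components as possible.

The two strands crossing $\alpha_i$ then lie in the same component, since otherwise changing the matching would merge two components. It follows that the three arcs in each pair of pants lie in one component. As $S$ is connected, the multicurve is a single simple closed curve. It forms no bigon with $P$, because each arc joins different curves. By the bigon criterion \cite[\S1.2]{FM} it is in minimal position with $P$, so its geodesic representative $\gamma$ meets the pairs of pants in the same pattern. This gives (3). \qed

\section{Proof of the Main Theorem}
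It remains to prove Theorem \ref{sharp}. Take $\Gamma'$, $\gamma'$ and $\lambda'$ from Proposition \ref{same}. We show that $\Gamma'=\Gamma$.

Crossing $I$ is an open condition on geodesics. Hence the non-isolated leaves of $\lambda'$ that cross $I$ are the same as those of $\lambda$, namely the $L_j$. These form a discrete set, so by Lemma \ref{closed} each $L_j$ covers a closed geodesic of $M$. Let $P'$ be the set of these closed geodesics. They are simple and disjoint, because they belong to $\lambda'$. All their lifts are non-isolated leaves, so \emph{the lifts of $P'$ that cross $I$ are exactly the $L_j$}.

\begin{lem}\label{key}
The surface $M$ has genus $g$, and $P'$ is a pants decomposition of it. If $h\in\Gamma'$ and $hL_j=L_k$ for some $j,k$, then $h\in\Gamma$.
\end{lem}
\begin{proof}
Let $h\in\Gamma'$ satisfy $hL_j=L_k$. If a geodesic $X$ is close enough to $L_j$, then both $X$ and $hX$ cross $I$, and so
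\[
X\in\lambda\iff X\in\lambda'\iff hX\in\lambda'\iff hX\in\lambda .
\]
Thus $h$ maps a tail of the fan $F$ on the upper side of $L_j$ onto a tail of a fan $F^*$ with axis $L_k$. Let $Y,Y^*\subset S$ be the pairs of pants over which these fans lie. By Proposition \ref{fans}, $L_j$ and $L_k$ cover the same curve of $P$, and $Y$ and $Y^*$ are bounded by the same three curves.

In particular, two of the lines $L_j$ that cover different curves of $P$ cover different curves of $P'$. Since $\gamma$ crosses every curve of $P$, there are at least $3g-3$ curves in $P'$. As $M$ has genus at most $g$, its genus is $g$ and $P'$ is a pants decomposition with exactly $3g-3$ curves. Hence $L_j$ and $L_k$ cover the same curve in $M$ if and only if they do so in $S$.

By Proposition \ref{fans} it now suffices to show that $Y=Y^*$. Two different pairs of pants with the same three boundary curves form a closed surface of genus $2$, so we are done if $g\ge3$.

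Let $g=2$. Any two curves of $P$ are joined by the projection of some segment $I_i$, so the same holds for $P'$. Therefore no curve of $P'$ separates the other two, and each of the two pairs of pants of $M$ is bounded by all three curves, as in $S$. Consequently, in both surfaces, the segments $I_i$ project alternately into the two pairs of pants. Now $h$ carries the side of $L_j$ containing $I_j$ to the side of $L_k$ containing $I_m$, where $m=k$ or $m=k-1$. Since $h\in\Gamma'$, the segments $I_j$ and $I_m$ project into the same pair of pants of $M$. So $j\equiv m \pmod 2$, and they also project into the same pair of pants of $S$. This says that $Y=Y^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The geodesic $\gamma'$ crosses every curve of the pants decomposition $P'$. Hence $\gamma'\cup P'$ cuts $M$ into discs, and its preimage in $\HH$ is connected. Given $h\in\Gamma'$, follow a path in this preimage from $I$ to $hI$. It yields elements
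\[
1=h_0,\ h_1,\ \dots,\ h_r=h
\]
of $\Gamma'$ such that, for each $i<r$, the lines $h_iI$ and $h_{i+1}I$ cross a common lift $L$ of $P'$. Both $h_{i+1}^{-1}L$ and $h_i^{-1}L$ cross $I$, so they are among the $L_j$. The element $h_i^{-1}h_{i+1}$ maps the first to the second, so it lies in $\Gamma$ by Lemma \ref{key}. Multiplying these elements gives $h\in\Gamma$.

Thus $\Gamma'\subset\Gamma$. The two quotient surfaces have the same genus, hence the same area, and so $\Gamma'=\Gamma$.
\end{proof}

\end{document}
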